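\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\P}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\EEC}{{\rm EEC}}
\newcommand{\FWER}{{\rm FWER}}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Capa}{{\rm Cap}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bf The Largest Cluster of a Nonstationary Smooth Gaussian Field and the Validity of Cluster-Extent Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected Euler characteristic (EEC) of a smooth Gaussian field is used to calibrate tests based on the largest cluster above a threshold $u$. These tests are standard in neuroimaging and have been found to fail on real data. We derive the asymptotic distribution of the volume of the largest cluster of a nonstationary field, and use it to decide when the test holds its level $\alpha$. Let $\lambda=\log\EEC(u)$. The test is asymptotically exact if $\lambda=o(u)$. If $\lambda/u\to\tau$, its familywise error rate for a stationary field tends to $1-(1-\alpha)^{\exp(\kappa\tau^2)}$, where $\kappa$ is explicit and is not determined by the Lipschitz-Killing curvatures. Beyond this window the error rate tends to $0$ or $1$, borderline cases apart. At a fixed high threshold, for positively correlated stationary fields, it tends to $1$ in the plane. In higher dimensions it tends to $1$ or $0$ according as the correlation decays with an exponent smaller or larger than two. Thus even exact knowledge of the Lipschitz-Killing curvatures does not calibrate the test. We give a corrected critical value for high thresholds.
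\end{abstract}

\noindent{\it Keywords:} Random field theory, cluster size, familywise error rate, Lipschitz-Killing curvatures, capacity

\section{Introduction}

\paragraph{Two tests based on the expected Euler characteristic}
Let $f$ be a smooth Gaussian field with mean zero and variance one on a $D$-dimensional domain $S$, and let $A_f(u)=\{s\in S: f(s)\ge u\}$. The Gaussian kinematic formula \cite{AT} gives the expected Euler characteristic (EEC) of this set as
\begin{equation}\label{eq:GKF}
\EEC(u)=\L_0\Phi^+(u)+\sum_{d=1}^D\L_d\rho_d(u),\qquad \rho_d(u)=(2\pi)^{-(d+1)/2}H_{d-1}(u)e^{-u^2/2},
\end{equation}
where $\Phi^+$ is the standard normal tail and the $H_d$ are the Hermite polynomials. The Lipschitz-Killing curvatures (LKCs) $\L_d$ depend on $f$ only through the Riemannian metric $g=\E[df\otimes df]$. We measure all volumes $|\cdot|$ in this metric, so that $\L_D=|S|$.

Formula \eqref{eq:GKF} calibrates two tests for the presence of a signal. The \emph{peak test} rejects when $\sup_S f$ is large. The accuracy of its $p$-value was proved in \cite{TTA}. The \emph{cluster-extent test} fixes $u$ and rejects when the volume $V_S(u)$ of the largest cluster, that is, of the largest connected component of $A_f(u)$, is large. Following Friston et al.\ \cite{Friston}, and \cite{Worsley99,Hayasaka} for nonstationary fields, its $p$-value is computed from
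\begin{equation}\label{eq:friston}
\P\big(V_S(u)\ge v\big)\approx 1-\exp\Big(-\EEC(u)\,e^{-\beta v^{2/D}}\Big),\qquad
\beta=\Big(\frac{\Gamma(D/2+1)\,\EEC(u)}{\L_D\Phi^+(u)}\Big)^{2/D}.
\end{equation}
Fix $\alpha\in(0,1)$ and let $v_\alpha$ be the volume at which this approximation equals $\alpha$. The true familywise error rate of the test is
\[
\FWER=\P\big(V_S(u)\ge v_\alpha\big).
\]

\paragraph{Previous work on cluster sizes}
Eklund, Nichols and Knutsson \cite{Eklund} found error rates of up to $70\%$ for parametric cluster tests of nominal level $5\%$ on fMRI data, while the peak test was conservative. They pointed to nonstationarity and to long-tailed spatial correlations. Telschow, Schwartzman, Cheng and Pranav \cite{TSCP}, whose paper is our starting point, took up the first issue and constructed consistent estimators of the LKCs of nonstationary fields. This leaves open whether \eqref{eq:friston} is correct once the LKCs are known.

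The basis of \eqref{eq:friston} is Nosko's limit law for the size of a high cluster \cite{Nosko}. It was extended to $\chi^2$, $t$ and $F$ fields by Cao \cite{Cao}. Recent work on cluster size distributions, including nonstationary and lattice fields, is in \cite{CHS,NS26,CG}. However, the largest of about $\EEC(u)$ clusters lies far in the tail of the size distribution, where convergence in law gives no information.

On a logarithmic scale, tail probabilities are known to involve capacities. This was shown for paths in high excursion sets by Adler, Moldavskaya and Samorodnitsky \cite{AMS}, for cluster diameters at a fixed level by Muirhead and Severo \cite{MS}, and in the form of upper bounds for clusters of the lattice free field by Panagiotis and Severo \cite{PS}. Largest clusters of lattice models were studied in \cite{HR}. We know of no earlier theorem on the error rate of the test \eqref{eq:friston} when the number of clusters grows.

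\paragraph{Our results}
Theorem \ref{thm:main} replaces \eqref{eq:friston} by an asymptotically exact formula. It holds for nonstationary fields on manifolds and allows the number of clusters to grow exponentially in $u^2$. The exponent in this formula is the value of a variational problem. Theorem \ref{thm:expansion} shows that \eqref{eq:friston} keeps the first term of its expansion, and that the second term is not determined by the metric $g$.

Corollary \ref{cor:fwer} then locates the limit of validity of the test at $\log\EEC(u)\asymp u$ and gives the error rate throughout this window. Corollary \ref{cor:fix} shows that from there on no critical value computed from the LKCs can be correct for all fields, and it gives one that is. For stationary fields, Theorems \ref{thm:capacity} and \ref{thm:fixed} treat the remaining relations between a high threshold and the size of the domain, including fixed thresholds. The proofs are in the Appendix.

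\section{Distribution of the largest cluster}

\paragraph{Assumptions}
Limits are taken along a sequence in which the threshold, the compact domain $S\subset M$, the manifold $M$ and the field may all vary. Write $\rr(s,t)=\E[f(s)f(t)]$, and write $d$ for the Riemannian distance and $B(s,R)$ for closed balls. We assume the following with a fixed constant $K\ge1$.
\begin{itemize}
\item[\textbf{(G1)}] $(M,g)$ is a complete smooth $D$-dimensional Riemannian manifold without boundary. The Gaussian field $f$ on $M$ has mean zero, variance one and $C^6$ paths, and $g=\E[df\otimes df]$.
\item[\textbf{(G2)}] The injectivity radius exceeds $1/K$, and for every $p\in M$
\[
\E\sup_{s\in B(p,1)}\|f\circ\exp_s\|^2_{C^6(|x|\le 1/K)}\le K .
\]
\item[\textbf{(G3)}] For all $s,t\in M$ and $R\ge 1$,
\[
\rr(s,t)\le 1-\min\{d(s,t)^2,1\}/K,\quad |\rr(s,t)|\le K d(s,t)^{-1/K},\quad |B(s,R)|\le KR^K .
\]
\end{itemize}
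To allow for boundaries we put $S^+=\{s: d(s,S)\le1\}$ and $S^-=\{s: B(s,1)\subset S\}$.

\begin{remark}
The correlation may decay like an arbitrarily small power of the distance. By the \emph{stationary case} we mean that $M=\R^D$, that $S$ is a cube whose side tends to infinity, and that $f$ is a fixed stationary field with $C^6$ paths, $\Cov[\nabla f]=I$ and $|\rr(t)|=O(|t|^{-a})$ for some $a>0$. Then \textbf{(G1)}--\textbf{(G3)} hold.
\end{remark}

\paragraph{The cost of a cluster}
Let $\H$ be the Cameron--Martin space of $f$. It consists of the functions $h=\E[Yf(\cdot)]$ with $Y$ in the closed linear span of the field, and $\|h\|_\H^2=\E Y^2$. We define the cost of a cluster of volume $v$ peaking at $s$ by
\begin{equation}\label{eq:I}
I_s(v)=\inf\big\{\|h\|_\H^2:\ h(s)\ge1,\ dh(s)=0,\ |C_s(h)|\ge v\big\},
\end{equation}
where $C_s(h)$ is the component of $\{h\ge1\}$ containing $s$. Throughout, $r$ denotes the radius given by $v=\omega_Dr^D$, where $\omega_D$ is the volume of the Euclidean unit ball.

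\begin{thm}\label{thm:expansion}
Assume \textbf{(G1)} and \textbf{(G2)}. As $r\to0$, uniformly in $s$,
\[
I_s(v)=1+r^2-\tfrac12\kappa(s)\,r^4+O(r^6),
\]
where, with $\Delta$ the Laplacian and $\Scal$ the scalar curvature of $g$,
\begin{equation}\label{eq:kappa}
\kappa(s)=\frac{(D+1)\,\E\big[(\Delta f(s))^2\big]}{D^2(D+2)}-\frac{\Scal(s)}{D(D+2)}-2 .
\end{equation}
\end{thm}

\begin{remark}
The map $s\mapsto f(s)$ embeds $(M,g)$ isometrically in the unit sphere of $L^2(\P)$. The LKCs are intrinsic to this submanifold. In contrast, $\E[(\Delta f)^2]/D^2-1$ is the squared length of its mean curvature vector, which is extrinsic.
\end{remark}

\paragraph{A Poisson formula}
The following is our main result.

\begin{thm}\label{thm:main}
Assume \textbf{(G1)}--\textbf{(G3)}. There are $c_0,v_0>0$, depending only on $D$ and $K$, with the following property. For $0<v\le v_0$ and $E\subset M$ let
\begin{equation}\label{eq:Lambda}
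\Lambda_E(u,v)=\rho_D(u)\int_E\Theta_s(v)\exp\Big(-\frac{u^2}{2}\big(I_s(v)-1\big)\Big)\,ds,
\end{equation}
where the amplitude $\Theta_s(v)=1+O(r^2)$ is given by \eqref{eq:Theta} and does not depend on $u$. If $u\to\infty$ and $2\log|S^+|\le(1+c_0)u^2$, then uniformly in $0<v\le v_0$
\[
e^{-\Lambda_{S^+}(u,v)}-o(1)\ \le\ \P\big(V_S(u)<v\big)\ \le\ e^{-\Lambda_{S^-}(u,v)}+o(1).
\]
In particular, $\P(V_S(u)<v)=e^{-\Lambda_S(u,v)}+o(1)$ if $S=M$ is a closed manifold, and also in the stationary case.
\end{thm}

In the variable $x=u^2r^2/2$, Theorem \ref{thm:expansion} turns \eqref{eq:Lambda} into
\begin{equation}\label{eq:master}
\Lambda_E(u,v)=\rho_D(u)\int_E\exp\Big(-x+\kappa(s)\frac{x^2}{u^2}+O\Big(\frac{x^3}{u^4}+\frac{x}{u^2}\Big)\Big)\,ds .
\end{equation}
The approximation \eqref{eq:friston} corresponds to keeping only the term $-x$.

\section{Error rate of the cluster-extent test}

\paragraph{The range of validity}
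We now consider large domains containing many clusters.
\begin{itemize}
\item[\textbf{(G4)}] The LKCs of $S$ are defined, $\L_{D-1}=o(\L_D)$ and $\L_d=O(\L_D)$ for all $d$. Moreover $|S^+\setminus S^-|=o(|S|)$, $u\to\infty$ and $\lambda:=\log\EEC(u)\to\infty$.
\end{itemize}

\begin{corr}\label{cor:fwer}
Assume \textbf{(G1)}--\textbf{(G4)}.
\begin{enumerate}
\item[(i)] If $\lambda/u\to\tau\in[0,\infty)$, then
\[
\FWER=1-(1-\alpha)^{\Xi}+o(1),\qquad \Xi=\frac1{|S|}\int_S e^{\tau^2\kappa(s)}\,ds .
\]
\item[(ii)] For each $\kappa_0>0$ there is $c_1>0$ such that the following holds if $\lambda/u\to\infty$ and $\lambda\le c_1u^2$. If $\kappa\ge\kappa_0$ on a fixed positive fraction of $S$, then $\FWER\to1$. If $\kappa\le-\kappa_0$ on $S^+$, then $\FWER\to0$.
\end{enumerate}
Hence, in the stationary case with $\kappa\ne0$ and $\lambda\le c_1u^2$, we have $\FWER\to\alpha$ if and only if $\log\EEC(u)=o(u)$.
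\end{corr}

\paragraph{Examples}
The Cauchy correlations
\begin{equation}\label{eq:cauchy}
\rr_a(t)=\big(1+|t|^2/a\big)^{-a/2},\quad 0<a<\infty,\qquad \rr_\infty(t)=e^{-|t|^2/2},
\end{equation}
all induce the Euclidean metric. They therefore have the same LKCs and the same EEC curve on every domain. Since $\E[(\Delta f)^2]=\Delta^2\rr_a(0)=D(D+2)(1+2/a)$, we get
\[
\kappa=\Big(1+\frac1D\Big)\Big(1+\frac2a\Big)-2 .
\]
For $D=3$ this is positive exactly when $a<4$. With $D=3$, $\alpha=0.05$ and $\tau=1$, the limiting error rate is $0.026$ for $a=\infty$ and $0.32$ for $a=1$.

\paragraph{Corrected critical values}
A rule based on the LKCs, or even on the whole metric, assigns the same critical value to all fields \eqref{eq:cauchy}. Part (i) below says that such a rule is either invalid or has size tending to zero. Put $\alpha'=-\log(1-\alpha)$.

\begin{corr}\label{cor:fix}
Assume \textbf{(G1)}--\textbf{(G4)}.
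\begin{enumerate}
\item[(i)] In the stationary case, let $\liminf\lambda/u>0$ and $\lambda=o(u^2)$. Suppose that a sequence of volumes $v$ satisfies $\limsup\P(V_S(u)\ge v)\le\alpha$ for each correlation in \eqref{eq:cauchy}. Then $\P(V_S(u)\ge v)\to0$ for every field of the stationary case.
\item[(ii)] Let $S=M$ be closed or consider the stationary case, and let $\lambda=o(u^{4/3})$. Then $\P(V_S(u)\ge v^*)\to\alpha$ for
\[
v^*=\omega_D\Big(\frac{2x^*}{u^2}\Big)^{D/2},\qquad x^*=\log\Big(\frac{\rho_D(u)}{\alpha'}\int_S e^{\kappa(s)\lambda^2/u^2}ds\Big).
\]
\end{enumerate}
\end{corr}

\begin{remark}
On the domains in (ii), any $v\le v_0$ with $\Lambda_S(u,v)\to\alpha'$ gives asymptotic level $\alpha$ in the whole range of Theorem \ref{thm:main}.
\end{remark}

\section{Larger domains and fixed thresholds}

In this section we consider the stationary case and put
\[
Q=2\log|S|/u^2 .
\]
Theorem \ref{thm:main} covers $\limsup Q<1+c_0$. For larger $Q$ the largest cluster is no longer small, and the whole correlation function matters.

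\paragraph{Clusters of bounded size}
For compact $E\subset\R^D$ define
\[
\Capa(E)=\inf\{\|h\|^2_\H: h\ge1\text{ on }E\},\qquad
\mathcal V(q)=\sup\{|E|: E\text{ connected},\ \Capa(E)\le q\}.
\]

\begin{thm}\label{thm:capacity}
Let $u\to\infty$ and $Q\to q\in(1,\infty)$. Then the largest capacity of a cluster converges to $q$ in probability. If the nondecreasing function $\mathcal V$ is continuous at $q$, then $V_S(u)\to\mathcal V(q)$ in probability, and $\FWER$ tends to $1$ or $0$ according as $\mathcal V(q)$ is larger or smaller than $\omega_D(q-1)^{D/2}$.
\end{thm}

\paragraph{Clusters of growing size}
The last regime includes a fixed threshold and a growing domain. Below, $a=\infty$ means decay faster than every power.

\begin{thm}\label{thm:fixed}
Assume $\rr\ge0$ and $\rr(t)=|t|^{-a+o(1)}$ as $|t|\to\infty$, where $0<a\le\infty$. There is $u_0$, depending on the field, such that if $u\ge u_0$, fixed or not, and $Q\to\infty$, then
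\[
\frac{\log V_S(u)}{\log Q}\to\frac{D}{\min(a,D)}\quad\text{in probability},
\]
whereas $v_\alpha\asymp Q^{D/2}$. Moreover:
\begin{enumerate}
\item[(i)] $\FWER\to1$ if $D\le2$ or $a<2$;
\item[(ii)] $\FWER\to0$ if $D\ge3$ and $a>2$.
\end{enumerate}
\end{thm}

\begin{remark}
In the plane the test thus fails in this limit even for white noise smoothed with a Gaussian kernel, the model for which it was designed.
\end{remark}

\section{Discussion}

The failures proved here occur for fields that are Gaussian, smooth and even isotropic, with known LKCs. They cannot be removed by better estimation of the LKCs. Qualitatively they agree with \cite{Eklund}. Within the family \eqref{eq:cauchy} longer tails increase $\kappa$, and when $\kappa>0$ the inflation factor $\exp(\kappa\lambda^2/u^2)$ grows as the threshold is lowered. Apart from the metric, the correction in Corollary \ref{cor:fix} needs only the variance of the Laplacian, for which the standardized residuals of \cite{TSCP} suggest an estimator.

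Our results are limit theorems, and we have not studied their numerical accuracy at thresholds near $3$. We have not treated estimation error, lattice sampling or $t$-fields. For fixed thresholds the constant $u_0$ is not explicit, and the case $a=2$, $D\ge3$ is left open.

\appendix
\section{Proofs}

\subsection{Gaussian tools}
Unless stated otherwise, constants $c,C$ depend only on $D$ and $K$. In the proofs of Theorems \ref{thm:capacity} and \ref{thm:fixed} they may depend on the field. We use four known results.
\begin{itemize}
\item[\textbf{(T1)}] \emph{Isoperimetry} \cite[Chapter 4]{Bog}. If a Borel set $\mathcal E$ of paths has probability at least $1/2$, then outside an event of probability at most $\Phi^+(y)$ we can write $f=f_0+h$ with $f_0\in\mathcal E$ and $\|h\|_\H\le y$. A bounded centered Gaussian process with variances at most $\sigma^2$ satisfies the Borell--TIS inequality $\P(\sup X\ge\E\sup X+y)\le e^{-y^2/2\sigma^2}$. In particular, $\E\|X\|^2\le K$ implies $\E e^{c\|X\|^2}\le2$.
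\item[\textbf{(T2)}] \emph{Cameron--Martin formula} \cite[Chapter 2]{Bog}. If $h=\E[Yf]\in\H$, then $\E\psi(f)=\E[\psi(f+h)e^{-Y-\|h\|_\H^2/2}]$ for $\psi\ge0$. For symmetric $\mathcal E$ it follows that $\P(f-h\in\mathcal E)\ge e^{-\|h\|_\H^2/2}\P(f\in\mathcal E)$.
\item[\textbf{(T3)}] \emph{Kac--Rice formula} \cite[Chapter 6]{AW}. For Borel $\psi\ge0$,
\[
\E\sum_{s:\,df(s)=0}\psi(s,f)=(2\pi)^{-D/2}\int_M\E\big[\,|\det\nabla^2f(s)|\,\psi(s,f)\ \big|\ df(s)=0\big]\,ds .
\]
Both sides define measures, so the case of continuous $\psi$ implies the general one.
\item[\textbf{(T4)}] \emph{Gaussian correlation inequality} \cite{Royen}. Closed symmetric convex sets are nonnegatively correlated under a centered Gaussian law.
\end{itemize}

\begin{lemma}\label{lem:dec}
Let $Y_1,\dots,Y_j$ be jointly Gaussian centered vectors of total dimension at most $n$, with $\Cov[Y_i]\succeq\sigma^2I$. Suppose that entries of different vectors have covariance at most $\gamma$ in absolute value, and that $\xi=n^2\gamma/\sigma^2\le1/2$. Then for all Borel sets $E_i$,
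\[
\P(Y_1\in E_1,\dots,Y_j\in E_j)=\big(1+O(\xi)\big)\prod_i\P(Y_i\in E_i)+O(e^{-n}).
\]
\end{lemma}
\begin{proof}
Transform each $Y_i$ linearly to have identity covariance. The joint covariance is then within $\xi/n$ of $I$ in operator norm. On $\{|y|^2\le10n\}$ the ratio of the joint density to the product density is therefore $e^{O(\xi)}$. The complement of this ball has probability at most $e^{-n}$ under both laws, because $\P(\chi^2_n>5n)\le e^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expansion}}
Fix $s$ and work in normal coordinates at $s$. Let $\rr_s=\rr(s,\cdot)$ and $e_s=\rr_s\circ\exp_s$, and let $J$ be the volume density. Differentiating $\E f^2=1$ and $\E[df\otimes df]=g$ gives
\begin{equation}\label{eq:ident}
\E[f\nabla^2f]=-g,\qquad \E[\nabla^2f\otimes df]=0,\qquad \Scal=\E\big[(\Delta f)^2-|\nabla^2f|^2\big].
\end{equation}
The last identity is the Gauss equation; see \cite[Section 12.2]{AT}. For a unit vector $\theta$, the process $\phi(y)=f(\exp_sy\theta)$ has $\E\phi^2=\E\phi'^2=1$. Hence $\E\phi\phi'''=0$ and $\E\phi\phi''''=\E\phi''^2$. With $m(\theta)=\E[\nabla^2f(\theta,\theta)^2]$, this and the usual expansion of $J$ give
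\begin{equation}\label{eq:taylor}
e_s(y\theta)=1-\frac{y^2}2+\frac{m(\theta)y^4}{24}+O(y^5),\qquad J(y\theta)=1-\frac{{\rm Ric}(\theta,\theta)y^2}6+O(y^3).
\end{equation}
Put $\mu=\E[(\Delta f(s))^2]$. By \eqref{eq:ident}, the average of $m$ over the unit sphere is
\begin{equation}\label{eq:mbar}
\bar m=\frac{\E[(\Delta f)^2+2|\nabla^2f|^2]}{D(D+2)}=\frac{3\mu-2\,\Scal}{D(D+2)} .
\end{equation}

Let $B=\{|x|\le\delta\}$ and $X=\{k\in C^6(B):k(0)=0,\ \nabla k(0)=0\}$, with a rotation invariant $C^6$ norm $\|\cdot\|$. For $k\in X$ put $q_k=(1-k)/e_s-1$. Choose $\delta\le\min(1/K,1/10)$ and then $\eps$ so small that $e_s,J\ge1/2$ on $B$ and, whenever $\|k\|\le2\eps$ and $1\le t\le1+\eps$,
\begin{equation}\label{eq:shape}
\begin{gathered}
\nabla^2(te_s+k)\preceq-\tfrac12I\quad\text{and}\quad\tfrac12I\preceq\nabla^2q_k\preceq2I\quad\text{on }B,\\
te_s+k\le1-\eps\quad\text{for }\delta/10\le|x|\le\delta .
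\end{gathered}
\end{equation}
Then $\{te_s+k\ge1\}=\{q_k\le t-1\}$ is a convex subset of $\{|x|<\delta/10\}$, and its volume increases strictly and continuously in $t$. Let $T_r(k)$ be the value of $t$ at which this volume is $\omega_Dr^D$. From now on $r\le r_0$, where $r_0$ is a sufficiently small constant, and $v_0=\omega_Dr_0^D$.

\begin{lemma}\label{lem:level}
For $\|k\|<2\eps$ we have $T_r(k)=1+r^2b(r,k)$, where $b$ and its derivatives up to order four are bounded by $C$, and
\begin{gather*}
b(r,k)=\frac12+b_2r^2-\frac{\Delta k(0)}{2D}+O\big(r^4+r^2\|k\|+\|k\|^2\big),\\
2b_2=\frac12-\frac{\bar m}{12}+\frac{\Scal}{3D(D+2)} .
\end{gather*}
\end{lemma}
\begin{proof}
Let $r\sigma(\theta)$ be the radius of $\{q_k\le r^2b\}$ in direction $\theta$, and let $d\theta$ be the uniform probability on the unit sphere. The quantities $\sigma$ and $b$ are determined by
\begin{equation}\label{eq:implicit}
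\int_0^{\sigma}(\sigma-y)\,\nabla^2q_k(ry\theta)(\theta,\theta)\,dy=b,\qquad
\int\!\!\int_0^{\sigma(\theta)}Dy^{D-1}J(ry\theta)\,dy\,d\theta=1 .
\end{equation}
These equations make sense for $|r|\le r_0$, and their left sides are $C^4$ in $(r,\sigma,k)$ with bounded derivatives. By \eqref{eq:shape}, the first has a unique solution $\sigma\in[\sqrt b,2\sqrt b]$ for each $b\in[1/10,2]$, and the $\sigma$-derivative of its left side lies in $[\sigma/2,2\sigma]$. Insert this solution in the second equation. Its left side is then below $1$ at $b=1/10$, above $1$ at $b=2$, and has $b$-derivative at least $c$. Two applications of the implicit function theorem give the smoothness of $b$. Also $b$ is even in $r$, since \eqref{eq:implicit} is invariant under $(r,\theta)\mapsto(-r,-\theta)$.

At $r=0$ the set is an ellipsoid, and $b(0,k)=\frac12\det(I-\nabla^2k(0))^{1/D}$. Together with evenness this gives the form of the expansion. At $k=0$, \eqref{eq:taylor} yields $q_0(y\theta)=y^2/2+(1/4-m(\theta)/24)y^4+O(y^5)$, so that
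\[
\sigma(\theta)^2=1+r^2\big(2b_2-\tfrac12+\tfrac1{12}m(\theta)\big)+O(r^3).
\]
The terms of order $r^2$ in the second equation of \eqref{eq:implicit} now give
\[
\frac D2\Big(2b_2-\frac12+\frac{\bar m}{12}\Big)=\frac{\Scal}{6(D+2)} .\qedhere
\]
\end{proof}

Let $\H_s=\{k\in\H:k(s)=0,\ dk(s)=0\}$. We regard its elements also as elements of $X$; by \textbf{(G2)}, $\|k\|\le\sqrt K\|k\|_\H$. Every $h$ in \eqref{eq:I} can be written as $h=t\rr_s+k$ with $t=h(s)\ge1$, $k\in\H_s$ and $\|h\|_\H^2=t^2+\|k\|_\H^2$. The choice $h=T_r(0)\rr_s$ shows that only those $h$ with $\|h\|^2_\H\le1+Cr^2$ matter. For these \eqref{eq:shape} applies, so $|C_s(h)|\ge v$ if and only if $t\ge T_r(k)$. Therefore, with $\Psi=T_r^2/2$,
\begin{equation}\label{eq:min}
I_s(v)=\min\big\{2\Psi(k)+\|k\|_\H^2:\ k\in\H_s,\ \|k\|_\H\le\eps/\sqrt K\big\}.
\end{equation}
The first three derivatives of $\Psi$ are $O(r^2)$ by Lemma \ref{lem:level}. So the functional in \eqref{eq:min} is strongly convex and has a unique minimizer $k_*$. Comparison with $k=0$ gives $\|k_*\|_\H^2\le Cr^2\|k_*\|_\H$. Hence $k_*$ is an interior point, and
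\begin{equation}\label{eq:euler}
\|k_*\|_\H\le Cr^2,\qquad \Psi'(k_*)[k]=-\langle k_*,k\rangle_\H\quad\text{for all }k\in\H_s .
\end{equation}
For $\|k\|_\H=O(r^2)$, Lemma \ref{lem:level} shows that the functional equals
\[
1+r^2+\big(2b_2+\tfrac14\big)r^4-r^2\Delta k(0)/D+\|k\|_\H^2+O(r^6).
\]
The linear form $k\mapsto\Delta k(0)$ on $\H_s$ has squared norm $\Var[\Delta f\mid f,df]=\mu-D^2$, by \eqref{eq:ident}. The minimum is therefore
\[
1+r^2+\Big(2b_2+\frac14-\frac{\mu-D^2}{4D^2}\Big)r^4+O(r^6).
\]
By \eqref{eq:mbar} the bracket equals $1-\frac{(D+1)\mu}{2D^2(D+2)}+\frac{\Scal}{2D(D+2)}=-\kappa(s)/2$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Call $s$ a \emph{regular peak at level $w$} if $f\circ\exp_s=w(te_s+k)$ on $B$ with $1\le t\le1+\eps$, $k\in X$ and $\|k\|\le\eps$. Call it a \emph{$v$-peak} if in addition $t\ge T_r(k)$. By \eqref{eq:shape}, regular peaks are more than $\delta$ apart. The component of $\{f\ge w\}$ in $M$ that contains a regular peak $s$ lies in $B(s,\delta/10)$, and it has volume at least $v$ exactly when $s$ is a $v$-peak.

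We first count $v$-peaks. The shift used below is the usual Laplace method for Gaussian measures \cite{Schilder}; Lemma \ref{lem:level} makes it uniform in $v$.

\begin{lemma}\label{lem:intensity}
Uniformly in $0<v\le v_0$ and in bounded Borel sets $E$, the expected number of $v$-peaks at level $u$ in $E$ is $(1+O(1/u))\Lambda_E(u,v)$.
\end{lemma}
\begin{proof}
Given $df(s)=0$ we have $f=\zeta\rr_s+\eta$. Here $\zeta$ is standard normal, and $\eta$ is an independent centered Gaussian field with Cameron--Martin space $\H_s$ and $\E\|\eta\|^2\le K$. By \textbf{(T3)}, the intensity of $v$-peaks at $s$ is
\[
n_s=(2\pi)^{-(D+1)/2}\,\E\Big[1_{\{\|\eta\|\le\eps u\}}\int_{uT_r(\eta/u)}^{(1+\eps)u}\det\big(zI-\nabla^2\eta(0)\big)e^{-z^2/2}dz\Big].
\]
Let $\mathcal D(k)=\det(T_r(k)I-\nabla^2k(0))/T_r(k)$. On $\|k\|\le\eps$ this function is Lipschitz and lies between positive constants. Since $1\le T_r\le1+\eps/2$, the inner integral is governed by its lower endpoint, and
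\[
n_s=\big(1+O(u^{-2})\big)\rho_D(u)e^{u^2/2}\,\E\Big[1_{\{\|\eta\|\le\eps u\}}\mathcal D(\eta/u)e^{-u^2\Psi(\eta/u)}\Big].
\]
Apply \textbf{(T2)} to $\eta$ with $h=uk_*$. By \eqref{eq:euler}, the corresponding Gaussian variable is $Y=-u\Psi'(k_*)[\eta]$, which cancels the linear term in the Taylor expansion of $\Psi$ at $k_*$. By \eqref{eq:min}, the expectation becomes $e^{-u^2I_s(v)/2}$ times
\[
\E\Big[1_{\{\|k_*+\eta/u\|\le\eps\}}\,\mathcal D(k_*+\eta/u)\exp\Big(-\tfrac12\Psi''(k_*)[\eta,\eta]+O\big(r^2\|\eta\|^3/u\big)\Big)\Big].
\]
The indicator is $1$ if $\|\eta\|\le\eps u/2$ and $0$ if $\|\eta\|>2\eps u$. So the integrand differs from its limit as $u\to\infty$ by at most $Cu^{-1}(1+\|\eta\|^3)e^{Cr^2\|\eta\|^2}$. By \textbf{(T1)} this has expectation $O(1/u)$ when $r_0$ is small. The lemma follows with
\begin{equation}\label{eq:Theta}
\Theta_s(v)=\mathcal D(k_*)\,\E\exp\big(-\tfrac12\Psi''(k_*)[\eta,\eta]\big)=1+O(r^2).
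\end{equation}
The functions $I_s$ and $\Theta_s$ are measurable in $s$, since they are recovered from $n_s$ as limits.
\end{proof}

\begin{lemma}\label{lem:regular}
There is $c>0$ such that for all $p\in M$ and all large $w$, outside an event of probability at most $e^{-(1+c)w^2/2}$, every component of $\{f\ge w\}$ that meets $B(p,2)$ contains a regular peak at level $w$.
\end{lemma}
\begin{proof}
By \textbf{(G2)} and \textbf{(G3)}, the ball $B(p,3)$ is covered by $C$ unit balls. By \textbf{(G2)} and \textbf{(T1)}, outside an event of the stated probability we thus have $f=f_0+wh$, where $\|h\|_\H^2\le1+c$ and $\|f_0\circ\exp_s\|\le C$ for all $s\in B(p,3)$. If $t\in B(p,2)$ and $f(t)\ge w$, then
\[
\|h-\rr_t\|_\H^2=\|h\|_\H^2-2h(t)+1\le c+2C/w\le2c .
\]
Hence $\|w^{-1}f\circ\exp_t-e_t\|\le C\sqrt c$. For small $c$, the function $f\circ\exp_t$ is then strictly concave on $B$, and its maximum corresponds to a critical point $s$ with $d(s,t)\le C\sqrt c$. By concavity, $s$ lies in the component of $t$. Finally $\|\rr_s-\rr_t\|_\H\le d(s,t)$, so $\|w^{-1}f\circ\exp_s-e_s\|\le C\sqrt c$. Thus $s$ is regular if $c$ is small enough.
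\end{proof}

\noindent\emph{Step 1: discretization.}
An analytic field is determined by its values on any ball. We therefore discretize and add noise before using the decay of correlations. Let $\mathcal Z$ be a maximal $u^{-4}$-separated subset of $M$. For $z\in\mathcal Z$ let $Y_z=f(z)+u^{-4}\zeta_z$, with independent standard normal $\zeta_z$. Call $z$ a \emph{discrete peak at level $w$} if the following two conditions hold.
\begin{itemize}
\item $Y_z\ge w$, and $Y_z>Y_{z'}$ for all other $z'\in\mathcal Z\cap B(z,\delta/2)$.
\item In the union of the closed Voronoi cells of those $z'\in\mathcal Z\cap B(z,\delta/2)$ with $Y_{z'}\ge w$, the component of $z$ has volume at least $v$.
\end{itemize}
Discrete peaks are more than $\delta/2$ apart.

Put $\vartheta=u^{-2}$ and $R=u^{K(8D+11)}$. Take a maximal $1$-separated subset of $M$ and keep its points within distance $2$ of $S$. There are at most $C|S^+|$ of them. Call such a point $p$ \emph{bad} if one of the following occurs.
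\begin{enumerate}
\item[(B1)] The conclusion of Lemma \ref{lem:regular} fails at a level $u+j\vartheta$ with $j\in\{-4,\dots,4\}$.
\item[(B2)] $f(t),f(t')\ge u-1$ for some $t\in B(p,2)$ and some $t'$ with $\delta/2\le d(t,t')\le R$.
\item[(B3)] $|f(t)-Y_z|>\vartheta$ for some $z\in\mathcal Z\cap B(p,2)$ and some $t$ in the cell of $z$.
\end{enumerate}
In (B2), the sum $f(t)+f(t')$ has variance at most $4-\delta^2/(2K)$, and $t,t'$ range over polynomially many unit balls. By Borell--TIS its probability is at most $e^{-(1+c)u^2/2}$. Event (B3) forces $|\nabla f|$ or some $|\zeta_z|$ to exceed $u^2/2$ near $p$, so it has probability at most $e^{-cu^4}$. Hence, if $c_0$ is small enough,
\begin{equation}\label{eq:bad}
\E\,\#\{\text{bad points}\}\le e^{-cu^2}.
\end{equation}

\medskip\noindent\emph{Step 2: matching the two kinds of peaks.}
At the levels in (B1), the following holds within distance $1$ of a point $p$ that is not bad.

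(a) \emph{A $v$-peak $s$ at level $w+3\vartheta$ has a discrete peak at level $w$ within distance $\delta/10$.} Indeed, let $z$ maximize $Y$ over $\mathcal Z\cap B(s,\delta)$. Then $f(z)\ge f(s)-2\vartheta\ge w+\vartheta$, so $z\in B(s,\delta/10)$ by \eqref{eq:shape}. By concavity, $f\ge w+\vartheta$ on the geodesic from $s$ to $z$. The union of this geodesic and the cluster of $s$ is connected, has volume at least $v$, and is covered by cells with $Y\ge w$.

(b) \emph{A discrete peak $z$ at level $w$ has a $v$-peak at level $w-\vartheta$ within distance $\delta/10$.} Indeed, the component in the definition of a discrete peak lies in $\{f\ge w-\vartheta\}$, and (B1) does not occur.

Both assignments are injective, by the separation of peaks. A unit ball contains at most $C$ peaks of either kind. So by \eqref{eq:bad}, the expected number of peaks in $S^+$ left unmatched is $o(1)$.

\medskip\noindent\emph{Step 3: Poisson approximation.}
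Let $Z\subset\mathcal Z\cap S^+$ and $|w-u|\le3\vartheta$. Let $p_z$ be the probability that $z$ is a discrete peak at level $w$, let $N$ be the number of such peaks in $Z$, and let $\nu=\E N$. We claim that
\begin{equation}\label{eq:poisson}
\P(N=0)=e^{-\nu}+o(1).
\end{equation}
We have $p_z\le e^{-cu^2}$. If $\nu\to\infty$, we can therefore delete points of $Z$ until the mean is close to any prescribed constant. So it suffices to treat bounded $\nu$.

Call a set \emph{sparse} if its points are more than $R$ apart, and let $N_j$ be the number of sparse $j$-sets of discrete peaks in $Z$. For a sparse $j$-set, apply Lemma \ref{lem:dec} to the vectors $(Y_{z'})_{z'\in B(z,\delta/2)}$, with $n=u^{4D+1}$, $\sigma=u^{-4}$ and $\gamma=CR^{-1/K}$. Then $\xi=O(1/u)$. Since $\#Z\le e^{Cu^2}$, we obtain for each fixed $j$
\[
\E N_j=(1+o(1))\sum_{\text{sparse }\{z_1,\dots,z_j\}}p_{z_1}\cdots p_{z_j}+o(1)=\frac{\nu^j}{j!}+o(1).
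\]
The second equality holds because the sum of $p_z$ over any ball of radius $R$ is $o(1)$.

If there are no bad points, then $\binom Nj=N_j$, because (B2) and (B3) do not occur. In general $N\le u^CN^*$, where $N^*$ is the largest size of a sparse set of discrete peaks in $Z$. Each moment of $N^*$ is bounded, since $\binom{N^*}i\le N_i$ for all $i$. By Cauchy--Schwarz and \eqref{eq:bad}, the event that there is a bad point contributes $o(1)$ to $\E\binom Nj$. Hence $\E\binom Nj=\nu^j/j!+o(1)$ for all $j$, and the Bonferroni inequalities give \eqref{eq:poisson}.

\medskip\noindent\emph{Step 4: conclusion.}
Changing $u$ by $O(\vartheta)$ multiplies $\Lambda_E(u,v)$ by $1+O(1/u)$.

Suppose that there are no bad points and $V_S(u)\ge v$. Then there is a $v$-peak at level $u$ within distance $\delta/10$ of $S$. By (a), there is a discrete peak at level $u-3\vartheta$ within distance $\delta$ of $S$. By (b) and Lemma \ref{lem:intensity}, the expected number of such discrete peaks is at most $(1+o(1))\Lambda_{S^+}(u,v)+o(1)$. Now \eqref{eq:poisson} gives the lower bound of the theorem.

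Conversely, if there are no bad points, a discrete peak at level $u+\vartheta$ within distance $\delta$ of $S^-$ yields a connected subset of $A_f(u)$ of volume at least $v$. By (a) and Lemma \ref{lem:intensity}, the expected number of such discrete peaks is at least $(1-o(1))\Lambda_{S^-}(u,v)-o(1)$. Now \eqref{eq:poisson} gives the upper bound. The argument applies to any sequence of volumes in $(0,v_0]$, so both bounds are uniform. \qed

\subsection{Proof of Corollary \ref{cor:fwer}}
By \textbf{(G4)}, $\EEC(u)=|S|\rho_D(u)(1+o(1/u))$. Moreover $\rho_D(u)/\Phi^+(u)=(2\pi)^{-D/2}u^D(1+O(u^{-2}))$ and $\omega_D=\pi^{D/2}/\Gamma(D/2+1)$. Hence $\beta v^{2/D}=x(1+o(1/u))$. Since $\beta v_\alpha^{2/D}=\lambda-\log\alpha'$, the volume $v_\alpha$ corresponds to
\begin{equation}\label{eq:xalpha}
x=\lambda-\log\alpha'+o(\lambda/u).
\end{equation}
If $\lambda\le c_1u^2$ with $c_1$ small, then $v_\alpha\le v_0$ and $2\log|S^+|\le(1+c_0)u^2$ eventually, so Theorem \ref{thm:main} applies. Inserting \eqref{eq:xalpha} in \eqref{eq:master} gives
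\[
\Lambda_{S^\pm}(u,v_\alpha)=\frac{\alpha'}{|S|}\int_{S^\pm}\exp\Big(\big(\kappa(s)+O(\lambda/u^2)+o(1)\big)\frac{\lambda^2}{u^2}+o(1)\Big)ds .
\]
Both parts follow, since $\kappa$ is bounded and $|S^+\setminus S^-|=o(|S|)$. \qed

\subsection{Proof of Corollary \ref{cor:fix}}
(i) For fixed $t>0$ let $v^{(t)}$ be the volume corresponding to $x=\lambda+t\lambda^2/u^2$. For each field, \eqref{eq:master} gives
\[
\Lambda_S(u,v^{(t)})=\exp\big((\kappa-t+o(1))\lambda^2/u^2\big).
\]
Suppose that for some field $\P(V_S(u)\ge v)\ge\gamma>0$ along a subsequence. For $t$ large, Theorem \ref{thm:main} gives $\limsup\P(V_S(u)\ge v^{(t)})<\gamma$ for this field. So $v<v^{(t)}$ eventually along the subsequence. In \eqref{eq:cauchy} we have $\kappa\to\infty$ as $a\to0$. For small $a$ we therefore get $\liminf\P(V_S(u)\ge v^{(t)})>\alpha$ under $\rr_a$, which contradicts the hypothesis.

(ii) We have $x^*=\lambda+O(1+\lambda^2/u^2)$. Hence $(x^*)^2/u^2=\lambda^2/u^2+o(1)$, and the error term in \eqref{eq:master} is $o(1)$. So $\Lambda_S(u,v^*)\to\alpha'$, and Theorem \ref{thm:main} applies. \qed

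\subsection{Proof of Theorem \ref{thm:capacity}}
Write $\ell=\log|S|$. The next lemma is also used for Theorem \ref{thm:fixed}.

\begin{lemma}\label{lem:occur}
In the stationary case, let $u\ge0$ and let $E$ be a sequence of compact sets whose diameters are bounded by a power of $\ell$. Suppose that for some fixed $\gamma>0$ and some sequence $y>0$,
\begin{equation}\label{eq:cost}
\tfrac12(u+1+y)^2\Capa(E)-\log\P\big(\sup\nolimits_E|f|\le y\big)\le(1-\gamma)\ell .
\end{equation}
Then $A_f(u)$ contains a translate of $E$ with probability tending to $1$.
\end{lemma}
\begin{proof}
Let $h$ attain $\Capa(E)$. Applying \textbf{(T2)} to $(u+1+y)h$ gives $\P(f\ge u+1\text{ on }E)\ge|S|^{\gamma-1}$. Take a maximal $\ell^{-1}$-separated subset of $E$. Its size is at most a power of $\ell$. Place $|S|^{1-o(1)}$ translates of $E$ in $S$ at mutual distances at least $\ell^A$. At their net points, add independent $N(0,\ell^{-2})$ variables to $f$. Let $N$ be the number of translates on which all these noisy values are at least $u+1/2$.

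Each translate is counted with the same probability $p\ge|S|^{\gamma-1}/2$, so $\E N\to\infty$. Apply Lemma \ref{lem:dec} with $n\ge\ell^2$ a power of $\ell$ and with $A$ a large constant. It shows that two given translates are both counted with probability $(1+o(1))p^2$. By Chebyshev's inequality, $\P(N\ge1)\to1$. Finally, with probability tending to $1$, all added variables and $\ell^{-1}\sup_S|\nabla f|$ are at most $1/4$ in absolute value, by Borell--TIS and a union bound. Then $f\ge u$ on every counted translate.
\end{proof}

Fix a compact connected $E$ with $\Capa(E)<q$. Then \eqref{eq:cost} holds with a large constant $y$. So with probability tending to $1$, some cluster has volume at least $|E|$ and capacity at least $\Capa(E)$.

Next note that $\Capa(E)^{-1/2}=\sup_{\|h\|_\H\le1}\min_Eh$. This quantity is $1$-Lipschitz in $E$ for the Hausdorff distance. If $E$ contains $n$ points $t_i$ at mutual distances at least $n$, then
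\begin{equation}\label{eq:spread}
\Capa(E)^{-1}\le\Var\Big[\frac1n\sum_if(t_i)\Big]\le\frac1n+Kn^{-1/K}.
\end{equation}
In particular, the capacities of line segments take every value in $[1,\infty)$. This completes the lower bounds.

For the upper bounds let $q<q'<q''$. Fix $n$ so that the right side of \eqref{eq:spread} is below $1/q''$, and let $R=n^2+\sqrt D$. Apply \textbf{(T1)} at each $p\in\Z^D\cap S$, noting that $|S|\Phi^+(u\sqrt{q'})\to0$. With probability tending to $1$, on each ball $B(p,R)$ we have $f=h+O(1)$ for some $h$ with $\|h\|_\H^2\le q'u^2$. Hence $\Capa(A_f(u)\cap B(p,R))<q''$ for all $p$. By \eqref{eq:spread}, no cluster that meets $B(p,\sqrt D)$ can then leave $B(p,R)$. So every cluster has capacity below $q''$ and volume at most $\mathcal V(q'')$.

The claim about $\FWER$ follows because $v_\alpha\to\omega_D(q-1)^{D/2}$, by \eqref{eq:xalpha}. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}
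Put $\bar a=\min(a,D)$. For $u\ge u_0$ we have $\EEC(u)\sim|S|\rho_D(u)$ and $\log\EEC(u)\sim\ell$. Hence $\beta\asymp u^2$ and $v_\alpha\sim(\ell/\beta)^{D/2}\asymp Q^{D/2}$.

\medskip\noindent\emph{Step 1: lower bound.}
Let $B_R=B(0,R)$ and $G(R)=\int_{B_R}\rr$. The function $h=\rr*1_{B_{2R}}$ is at least $G(R)$ on $B_R$, and $\|h\|_\H^2=\iint_{B_{2R}\times B_{2R}}\rr(s-t)\,ds\,dt$. Cover $B_{2R}$ by $C$ balls of radius $R/2$. Since $\rr\ge0$, the Cauchy--Schwarz inequality gives $\|h\|_\H^2\le C|B_{R/2}|\,G(R)$. Thus
\begin{equation}\label{eq:capball}
\Capa(B_R)\le CR^D/G(R)\le R^{\bar a+o(1)}.
\end{equation}
For $0<\gamma<1/\bar a$ take $E=B_R$ with $R=Q^{1/\bar a-\gamma}$, and $y=C\sqrt{\log R}$. The left side of \eqref{eq:cost} is then $o(u^2Q)=o(\ell)$. By Lemma \ref{lem:occur}, $V_S(u)\ge\omega_DQ^{D/\bar a-D\gamma}$ with probability tending to $1$.

\medskip\noindent\emph{Step 2: upper bound.}
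We show that there are $c,u_0>0$ such that for every $0<\gamma<\bar a/D$, all $n\ge n_0(\gamma)$ and all $u\ge u_0$,
\begin{equation}\label{eq:tail}
\P\big(\text{a component of }\{f\ge u\}\text{ of volume at least }n\text{ meets }[0,1]^D\big)\le e^{-cu^2n^\gamma}.
\end{equation}
A union bound over the unit cubes meeting $S$ then gives $V_S(u)\le\lceil(Q/c)^{1/\gamma}\rceil$ with probability tending to $1$.

In this step distances are taken in the maximum norm, and sites at distance $1$ are neighbours. Call $z\in\Z^D$ \emph{open} if $\sup_{z+[0,1]^D}f\ge u$. On the event in \eqref{eq:tail} there is a connected set $\mathcal A$ of $n$ open sites containing $0$. We extract from it a weakly correlated subset for which there are few possibilities. The binary trees used for this come from the renormalization schemes for random interlacements; see \cite{Rath}.

Fix an integer $L\ge20$ with $L^{\bar a/2}\ge4$. Choose $j$ with $\log n\le2^j<2\log n$, and put $m=\lceil n^\gamma/2^j\rceil$ and $N=2^jm$. Choose greedily $m$ sites of $\mathcal A$ at mutual distances at least $c(n/m)^{1/D}$. These \emph{roots} are the nodes of height $j$. Their separation and the diameter of $\mathcal A$ are at least a positive power of $n$, whereas $L^j$ is at most a power of $\log n$.

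Suppose a node $x$ of height $i\ge1$ is at distance less than $L^i$ from $\mathcal A$. By connectedness, $\mathcal A$ has sites at distances exactly $L^i$ and $2L^i$ from $x$. Round them to nearest points of $L^{i-1}\Z^D$, and let these be the two children of $x$, of height $i-1$. The $N$ nodes of height $0$, the \emph{leaves}, belong to $\mathcal A$. There are at most $(2n+1)^D$ choices for each root and $(6L)^D$ for each child. So the number of possible sets of leaves is at most $e^{CN}$.

All descendants of a node of height $i$ lie within distance $3L^i$ of it. Hence two leaves whose last common ancestor has height $i$ are at least $L^i-8L^{i-1}\ge L^i/2$ apart. Choose any $t_z\in z+[0,1]^D$ for each leaf $z$, and consider $\sum_{z'}\rr(t_z-t_{z'})$ for fixed $z$. The leaves of the same tree contribute at most
\[
1+C\sum_{i\ge1}2^iL^{-i\bar a/2}\le C .
\]
For the other trees choose $a'$ with $\gamma D<a'<\bar a$. The $i$-th nearest other root is at distance at least $c(in/m)^{1/D}$. These trees therefore contribute at most
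\[
C_{a'}2^j\sum_{i\le m}(in/m)^{-a'/D}\le C'_{a'}Nn^{-a'/D},
\]
which is below $1$ for $n\ge n_0(\gamma)$.

Thus $\Var[\sum_zf(t_z)]\le CN$, with $C$ independent of $\gamma$. The supremum of $\sum_zf(t_z)$ over the choices of the $t_z$ has mean at most $CN$, and it is at least $uN$ if all leaves are open. By Borell--TIS, the probability in \eqref{eq:tail} is at most $\exp(CN-(u-C)^2N/C)$, which proves \eqref{eq:tail}.

Steps 1 and 2 give the limit of $\log V_S(u)/\log Q$. Comparison with $v_\alpha\asymp Q^{D/2}$ proves (ii), and also (i) when $\bar a<2$.

\medskip\noindent\emph{Step 3: the plane.}
Let $D=2$ and $\theta=1/\int_{\R^2}\rr\ge0$. We claim that
\begin{equation}\label{eq:theta}
\Capa(B_R)\le(\theta+o(1))|B_R|\quad\text{as }R\to\infty,\qquad\text{and}\qquad\pi\theta<1 .
\end{equation}
For $\theta=0$ this follows from \eqref{eq:capball}. For $\theta>0$ the first claim follows by using $h=\rr*1_{B_{R+\sqrt R}}$. This function is at least $G(\sqrt R)$ on $B_R$, and $\|h\|_\H^2\le|B_{R+\sqrt R}|/\theta$.

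For the second claim, note that $f$ has a continuous spectral density. It is bounded by $(4\pi^2\theta)^{-1}$ because $\rr\ge0$, and its second moment is $\E|\nabla f|^2=2$. Among probability densities with this bound, the second moment is minimized only by the uniform density on a centered disc, for which it equals $2\pi\theta$. That density is discontinuous, so $2>2\pi\theta$.

Since $\Phi^+(u)\le(2\pi)^{-1/2}u^{-1}e^{-u^2/2}$, we have $\beta\ge(1-o(1))u^2/(2\pi)$. Hence $v_\alpha\le(\pi+o(1))Q$. Fix $\gamma>0$ with $(\pi+\gamma)\theta<1-2\gamma$, and let $E$ be a disc of area $(\pi+\gamma)Q$. Fix $y$ with $\P(\sup_{[0,1]^2}|f|\le y)\ge1/e$. By \textbf{(T4)} and \eqref{eq:theta}, the left side of \eqref{eq:cost} is eventually at most
\[
\Big(\tfrac12(u+1+y)^2(\theta+o(1))+2\Big)(\pi+\gamma)Q .
\]
If $u_0$ is large, this is at most $(1-\gamma)u^2Q/2=(1-\gamma)\ell$. By Lemma \ref{lem:occur}, $V_S(u)\ge(\pi+\gamma)Q>v_\alpha$ with probability tending to $1$. \qed

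\end{document}
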